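# Vertex-Weighted Matching Is Complete for Learning-Augmented Online Allocation

Claude

*Autonomous unpublished manuscript*

## Abstract

Vertex-weighted online bipartite matching, AdWords, Display Ads, the generalized assignment problem (GAP), and whole-page optimization are usually treated as a hierarchy, and each new guarantee is carried up the hierarchy by a new analysis. We prove that for fractional allocations this hierarchy collapses. A black-box online reduction shows that every monotone guarantee, in terms of the optimum and the values of any number of advised solutions, is attainable for all five problems or for none. In particular, they have the same optimal robustness-consistency tradeoff. The same holds in the multi-stage model. As a consequence, we obtain the first algorithms for Display Ads and GAP that beat the coin-flip baseline at every intermediate robustness level. We then use the equivalence to study several advisors. With two advisors, fractions $c_1,c_2$ of their values are simultaneously attainable exactly when $\sqrt{1-c_1}+\sqrt{1-c_2}\ge1$. With $k$ advisors, the optimal ratio against the best one is $1-1/e+\Theta(1/\log k)$.

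## 1 Introduction

Much of the theory of online allocation grew out of the matching problem of Karp, Vazirani, and Vazirani [KVV90]. In *vertex-weighted matching* [AGKM11], each offline vertex has a fixed value. In *AdWords* [MSVV07], an advertiser's bid changes from one impression to the next. In *Display Ads* and *GAP* [FKM+09], an impression's value is unrelated to the budget it consumes, and earlier impressions may be discarded. In *whole-page optimization* [DHK+13], one decision serves many advertisers. The fractional versions of these problems model markets with large budgets, and each has optimal competitive ratio $1-1/e$.

A learning-augmented algorithm [MNS12, LV21] also receives a suggested allocation with every arrival. It is *$r$-robust* if it always earns an $r$-fraction of the optimum, and *$c$-consistent* if it always earns a $c$-fraction of the value of the advice. The baseline CoinFlip randomizes between following the advice and ignoring it.

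With advice, the known guarantees differ across the hierarchy. For vertex-weighted matching and AdWords, Choo, Jin, and Shin [CJS25] improved the tradeoff of Mahdian, Nazerzadeh, and Saberi [MNS12] and beat CoinFlip over the whole range. Lindermayr, Megow, and Paul [LMP26] improved it further. For Display Ads and GAP, the best tradeoff we know of is that of Spaeh and Ene [SE23], which is substantially weaker and partly lies below CoinFlip. Extensions to these two problems were left open in [CJS25]. The optimal tradeoff is not known for any of the five problems, so the gap could reflect either the problems or the techniques. We therefore ask: *Are the general allocation problems harder than vertex-weighted matching at all?*

### 1.1 Our contributions

We show that they are not. Suppose that $k\ge0$ advisors suggest allocations, of final values $\mathsf{ADV}_1,\dots,\mathsf{ADV}_k$. A *guarantee* is any coordinatewise nondecreasing function $\Gamma:\mathbb R_+^{k+1}\to\mathbb R_+$. It is *attainable* if some online algorithm satisfies
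$$\mathsf{ALG}\ge\Gamma(\mathsf{OPT},\mathsf{ADV}_1,\dots,\mathsf{ADV}_k)$$
on every instance. Robustness and consistency correspond to $\Gamma=\max\{r\cdot\mathsf{OPT},\,c\cdot\mathsf{ADV}_1\}$.

**Theorem 1.** *The fractional versions of vertex-weighted matching, AdWords, Display Ads, GAP, and whole-page optimization have exactly the same attainable guarantees, whether the advice is integral or fractional. For every $K$, the same holds for their $K$-stage versions.*

The proof is an explicit reduction that loses a factor $1+O(\varepsilon)$, followed by a compactness argument that removes the loss. The reduction has two main steps. The first simulates varying bids by running many rescaled copies of the instance on one shared set of fixed-weight vertices. The second breaks a page into single impressions, and uses multiplicative weights to ensure that the black box's answers can be reassembled into a page. Neither step looks inside the algorithm or its analysis.

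Thus every algorithmic guarantee for vertex-weighted matching, present or future, holds for all five problems, and so does every impossibility result for whole-page optimization. Applying the theorem to the matching algorithms of [LMP26] gives the following.

**Corollary 2.** *For every $r\in[0,1-1/e]$, fractional Display Ads, GAP, and whole-page optimization admit an $r$-robust and $(1+r+\ln(1-r))$-consistent algorithm. With $K\ge2$ stages and $0\le r\le1-(1-1/K)^K$, the consistency improves to $K(1-r)^{1/K}+r-(K-1)$. For $K=2$ this is optimal.*

The first curve is strictly concave and has the same endpoints as CoinFlip, so it lies strictly above CoinFlip between them. At $r=1/2$ it gives consistency about $0.807$. The large-budget bound of [SE23] gives about $0.711$, and CoinFlip gives about $0.709$. The guarantees extend to indivisible items with small bids, at a vanishing loss.

We next consider a platform with several predictors, or several algorithms, that wants to compete with all of them. By Theorem 1, we may design algorithms for the simplest problem and hard instances for the richest.

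**Theorem 3.** *Let $c_1,c_2\in[0,1]$. In each of the five problems, the guarantee $\max\{c_1\mathsf{ADV}_1,c_2\mathsf{ADV}_2\}$ is attainable if and only if $\sqrt{1-c_1}+\sqrt{1-c_2}\ge1$.*

In particular, any two online algorithms can be combined into one that earns $3/4$ of the better of the two, and $3/4$ is best possible. For many advisors, we determine how fast the benefit of advice decays.

**Theorem 4.** *In each of the five problems, the largest $c$ for which $c\cdot\max_{j\le k}\mathsf{ADV}_j$ is attainable is*
$$1-\frac1e+\Theta\Big(\frac1{\log k}\Big)\qquad(k\ge2).$$
*Moreover, for every $\gamma\in(0,1/100]$, the ratio $1-1/e+\Omega(\gamma/\log k)$ is attainable together with robustness $1-1/e-O(\gamma^2/\log k)$.*

### 1.2 Related work

**Reductions and unified analyses.** The closest earlier reduction is that of Aggarwal et al. [AGKM11]. They reduce AdWords to vertex-weighted matching when each advertiser uses a single bid value. Other work unifies allocation problems through a common proof technique [BJN07, NK13, NU26] or a common algorithm. Most generally, Patton [Pat25] gives a $(1-1/e)$-competitive algorithm for concave objectives with diminishing returns. These results explain why a particular method works across problems. Theorem 1 instead applies to arbitrary algorithms, including those attaining tradeoffs not yet known.

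**Batches and advice.** Feng and Niazadeh [FN25] determined the optimal advice-free ratio $1-(1-1/K)^K$ for $K$ stages. Jin and Ma [JM22] showed that the optimal two-stage tradeoff for vertex-weighted matching and fractional AdWords is $\sqrt{1-r}+\sqrt{1-c}=1$, for $r\le3/4$. The necessity in Theorem 3 uses their instance. Our contribution there is that, against two advisors, this curve is attainable with arbitrarily many arrivals.

**Multiple predictions.** Combining algorithms or predictions has been studied for metrical task systems [BB00, ACE+23], online covering [AGKP22], and scheduling and warm-started offline matching [DIL+22]. We are not aware of earlier bounds of the kind in Theorem 4 for online matching.

**Paper outline.** Section 2 defines the problems. Section 3 proves Theorem 1 and Corollary 2, and Section 4 proves Theorem 3. Sections 5 and 6 give the algorithm and the upper bound for Theorem 4. Section 7 lists open problems.

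## 2 Preliminaries

**Bundle allocation.** A set $U$ of $m$ advertisers with budgets $B_u>0$ is known in advance. Finitely many items arrive one at a time. Item $v$ has a finite set $O_v$ of *options*, and option $o$ carries a bid $b_{o,u}\ge0$ for each $u\in U$. The algorithm irrevocably chooses $x_o\ge0$ with $\sum_{o\in O_v}x_o\le1$. The value of an allocation is
$$F(x)=\sum_{u\in U}\min\{B_u,\operatorname{load}_u(x)\},\qquad \operatorname{load}_u(x)=\sum_o b_{o,u}x_o .$$

*AdWords* is the case in which item $v$ has one option per advertiser $u$, carrying only a bid $b_{u,v}$ for $u$. *Vertex-weighted matching* is the further special case $B_u=w_u$ and $b_{u,v}\in\{0,w_u\}$. In these two problems, any allocation can be trimmed online so that it respects the budgets, without changing its value.

**Free disposal.** In *whole-page optimization*, an option is a finite list of *lots*. A lot has an advertiser, a size, and a value per unit size, called its *density*. Allocating $x_o$ delivers an $x_o$-fraction of each lot of $o$, and advertiser $u$ keeps the densest $B_u$ units it receives. Let $s_{o,u}(t)$ be the total size of the lots of $o$ for $u$ with density at least $t$. Then
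$$F(x)=\sum_{u\in U}\int_0^\infty\min\Big\{B_u,\sum_o s_{o,u}(t)x_o\Big\}\,dt. \tag{1}$$
This layered form of the objective is standard; see, e.g., [DHK+13].

In *GAP*, an item has one option per advertiser, consisting of one lot for that advertiser. In *Display Ads*, these lots also have size $1$. Bundle allocation is whole-page optimization with all densities equal to $1$. Hence every problem above contains vertex-weighted matching and is contained in whole-page optimization.

**Advice and stages.** When an item arrives, each advisor $j$ reveals its own allocation of that item. Its value $\mathsf{ADV}_j$ is $F$ evaluated at its final allocation, and $\mathsf{OPT}=\max_xF(x)$. In the *$K$-stage* model, $K$ is known and the items arrive in $K$ batches. The algorithm sees a whole batch and its advice before allocating it.

Since $F$ is concave, replacing a randomized algorithm by its expected allocation preserves any guarantee on its expected value against an oblivious adversary. We may therefore assume that algorithms are deterministic. Their guarantees then also apply to instances built adaptively from their answers.

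**Multiplicative weights.** We use the following standard bound [FS97].

**Lemma 5.** *Let $\varepsilon\in(0,1]$ and $g^1,\dots,g^N\in[0,1]^m$. Let $\pi^n$ be the distribution with $\pi^n_j\propto(1+\varepsilon)^{g^1_j+\dots+g^{n-1}_j}$. Then*
$$\max_j\sum_n g^n_j\le(1+\varepsilon)\Big(\sum_n\langle\pi^n,g^n\rangle+\frac{\ln m}{\varepsilon}\Big).$$

*Proof.* Since $(1+\varepsilon)^g\le1+\varepsilon g$ on $[0,1]$, we have $\sum_j(1+\varepsilon)^{\sum_ng^n_j}\le m\exp(\varepsilon\sum_n\langle\pi^n,g^n\rangle)$. Take logarithms and use $\ln(1+\varepsilon)\ge\varepsilon/(1+\varepsilon)$. ∎

The lemma holds for every sequence, so $g^n$ may depend on $\pi^n$.

## 3 Reducing online allocation to vertex-weighted matching

Fix $\varepsilon\in(0,1]$ and $\Delta\ge2$, and put $q=1+\varepsilon$. An instance is *$\Delta$-bounded* if each item has at most $\Delta$ options, each option has at most $\Delta$ lots, and all nonzero budgets, bids, sizes, and densities lie in $[1/\Delta,\Delta]$. The advice and the number of items are unrestricted. We assume that $\Delta$ is known until Section 3.3.

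Each step of the reduction builds an instance $I'$ online and feeds it to a given algorithm $\mathcal A$. Primes denote values in $I'$. We will ensure that
$$\mathsf{OPT}'\ge\mathsf{OPT},\qquad \mathsf{ADV}'_j\ge\mathsf{ADV}_j\ \text{ for all } j,\qquad \mathsf{ALG}\ge\mathsf{ALG}'/\kappa \tag{2}$$
for some loss $\kappa$. If $\mathcal A$ attains $\Gamma$, monotonicity then shows that the new algorithm attains $\Gamma/\kappa$.

For the first two inequalities, we give an online *lifting* of allocations to $I'$ that does not decrease their value. The lifted advice is the advice given to $\mathcal A$.

### 3.1 From AdWords to vertex-weighted matching

**Intuition behind the construction.** An offline vertex has only one weight, whereas an advertiser makes many different bids. Splitting the budget among the bid values would require knowing the future. Instead, we give the advertiser a full budget at every weight scale, and present every impression at every scale. A larger bid shifts the scale at which a copy of the impression meets the advertiser. Apart from a few boundary scales, every copy of the budget then sees every impression once.

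**Lemma 6.** *If $\Gamma$ is attainable for vertex-weighted matching with integral advice, then $\Gamma/q^3$ is attainable for $\Delta$-bounded AdWords with fractional advice.*

*Proof.* Round every positive bid up to a power of $q$. This multiplies the value of each allocation by a factor in $[1,q]$. It therefore suffices to establish (2) with $\kappa=q^2$ when every positive bid has the form
$$b_{u,v}=q^{\ell_{u,v}},\qquad |\ell_{u,v}|\le L:=\lceil\log_q\Delta\rceil .$$
Pairs with zero bid are ignored. Set $S=\lceil2L/\varepsilon\rceil$ and $D=(m+1)q^{S+2L}/\varepsilon$.

*The instance.* For each advertiser $u$ and each integer $i$ with $1-L\le i\le S+L$, create a class $U_{u,i}$ of $\lceil DB_uq^{-i}\rceil$ offline vertices, each of weight $q^i/(DS)$. When impression $v$ arrives, present for each $s=1,\dots,S$ a group $V_{v,s}$ of $\lceil Dq^{-s}\rceil+m$ online vertices. Each is adjacent to all of $U_{u,s+\ell_{u,v}}$, for every $u$ that bids on $v$. By the choice of $D$,
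$$|U_{u,i}|\le q\cdot DB_uq^{-i},\qquad |V_{v,s}|\le q\cdot Dq^{-s}. \tag{3}$$

*Lifting.* Let $y$ be an allocation, trimmed to respect the budgets. Ideally, group $V_{v,s}$ would send $Dq^{-s}y_{u,v}$ units to class $U_{u,s+\ell_{u,v}}$. These amounts have total value
$$\sum_{u,v,s}Dq^{-s}y_{u,v}\cdot\frac{q^{s+\ell_{u,v}}}{DS}=\sum_{u,v}b_{u,v}y_{u,v}=F(y).$$
Class $U_{u,i}$ meets impression $v$ only at scale $s=i-\ell_{u,v}$. The ideal amount it receives is thus at most $Dq^{-i}\sum_vb_{u,v}y_{u,v}\le DB_uq^{-i}$.

To obtain an integral matching online, keep the number of matched vertices in each class equal to the ceiling of the ideal amount it has received so far. Every class is large enough for this. Group $V_{v,s}$ must supply at most $\sum_u(Dq^{-s}y_{u,v}+1)\le Dq^{-s}+m$ vertices, so every group is large enough too. The matching has value at least $F(y)$.

*The output.* Let $z_{u,v,s}$ be the amount that $\mathcal A$ sends from $V_{v,s}$ to $U_{u,s+\ell_{u,v}}$. Allocate
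$$x_{u,v}=\frac1{qS}\sum_{s=1}^S\frac{z_{u,v,s}}{Dq^{-s}} .$$
By (3), $\sum_ux_{u,v}\le1$.

Let $Z_u$ be the value that $\mathcal A$ earns on the classes of $u$. Then
$$\operatorname{load}_u(x)=\frac1q\sum_{v,s}z_{u,v,s}\frac{q^{s+\ell_{u,v}}}{DS}=\frac{Z_u}q .$$
By (3), each of the $S+2L$ classes of $u$ has total weight at most $qB_u/S$, so $Z_u\le q^2B_u$. Hence $\min\{B_u,\operatorname{load}_u(x)\}\ge Z_u/q^2$. Summing over $u$ gives $F(x)\ge\mathsf{ALG}'/q^2$. ∎

### 3.2 From bundles to AdWords

**Intuition behind the construction.** We replace an item by many impressions, on each of which an option is represented by just one of its advertisers. The danger is that $\mathcal A$ takes the attractive part of every option and declines the rest. No allocation of the original item could reproduce this. We therefore present the impressions in rounds. If $\mathcal A$ favors some part of an option, later rounds spread that part over more impressions at lower bids. Taking it then costs more of the item.

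**Lemma 7.** *There is $\Delta'=\operatorname{poly}(m,\Delta,1/\varepsilon)$ such that, if $\Gamma$ is attainable for $\Delta'$-bounded AdWords with fractional advice, then $\Gamma/q^3$ is attainable for $\Delta$-bounded bundle allocation with fractional advice.*

*Proof.* Keep the advertisers and budgets. Put $R=\lceil m/\varepsilon\rceil$, $N=\lceil\Delta\ln(2m)/\varepsilon^2\rceil$, and $\Delta'=\Delta NR$. When item $v$ arrives, start a fresh copy of the rule in Lemma 5, over the set $U$, for each option $o\in O_v$.

*The instance.* The item is replaced by $N$ rounds of $R+m$ impressions each. In round $n$, let $\pi^n_o$ be the current distribution of option $o$. For each $o$, choose pairwise disjoint sets $I^n_{o,u}$, $u\in U$, of the round's impressions, with
$$|I^n_{o,u}|=\lceil R\pi^n_{o,u}\rceil .$$
These sizes lie in $[1,R]$ and sum to at most $R+m$. On each impression in $I^n_{o,u}$, option $o$ *proposes* the bid
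$$\frac{b_{o,u}}{N\,|I^n_{o,u}|}$$
for advertiser $u$. The bid of $u$ on an impression is the largest bid proposed for it, or $0$ if there is none. This instance is $\Delta'$-bounded.

Feed the round to $\mathcal A$. When $\mathcal A$ gives part of an impression to $u$ at a positive bid, credit that fraction to one option that proposed this bid for $u$. Let $g^n_{o,u}\in[0,1]$ be the average fraction credited to $o$ over the impressions in $I^n_{o,u}$. Use the vector $g^n_o$ to update $\pi^n_o$.

*Lifting.* Given an allocation $y$, assign to $u$ the fraction $\sum_{o:\,\iota\in I^n_{o,u}}y_o$ of impression $\iota$ in round $n$. Each option proposes at most once per impression, so this is feasible. In each round, option $o$ contributes at least $b_{o,u}y_o/N$ to the load of $u$. Thus no load decreases.

*The output.* A round has $R+m\le qR$ impressions, so
$$\sum_o\langle\pi^n_o,g^n_o\rangle\le\frac1R\sum_{o,u}|I^n_{o,u}|\,g^n_{o,u}\le q .$$
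Let $G_o=\max_u\frac1N\sum_ng^n_{o,u}$. Summing Lemma 5 over the at most $\Delta$ options gives
$$\sum_oG_o\le q\Big(q+\frac{\Delta\ln m}{\varepsilon N}\Big)\le q(q+\varepsilon)\le q^3 .$$
Hence $x_o=G_o/q^3$ is a feasible allocation of $v$.

The load that $\mathcal A$ places on $u$ during these rounds is
$$\sum_{o\in O_v}b_{o,u}\cdot\frac1N\sum_ng^n_{o,u}\le q^3\sum_{o\in O_v}b_{o,u}x_o . \tag{4}$$
Summing over items, the final load of $u$ in $I'$ is at most $q^3\operatorname{load}_u(x)$. Therefore $\mathsf{ALG}'\le q^3F(x)$. ∎

### 3.3 Free disposal and the exact equivalence

**Proposition 8.** *If $\Gamma$ is attainable for vertex-weighted matching with integral advice, then $\Gamma/(1+\varepsilon)^7$ is attainable for $\Delta$-bounded whole-page optimization with fractional advice. The simulated graph has $(m\Delta/\varepsilon)^{O(1/\varepsilon)}$ offline vertices, and the same bound holds for its number of online vertices per item.*

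*Proof.* Round each positive density up to a power $q^l$ with $|l|\le L=\lceil\log_q\Delta\rceil$. This multiplies every value by a factor in $[1,q]$. Put $\delta_{-L}=q^{-L}$ and $\delta_l=q^l-q^{l-1}$ for $l>-L$. For the rounded densities, (1) becomes
$$\sum_u\sum_{l=-L}^L\min\Big\{\delta_lB_u,\ \sum_o\delta_l\,s_{o,u}(q^l)\,x_o\Big\}.$$
This is a $\operatorname{poly}(m,\Delta,1/\varepsilon)$-bounded bundle instance, with one advertiser for each pair $(u,l)$. Apply Lemmas 7 and 6. The total loss is $q\cdot q^3\cdot q^3$, and the size bound follows from the parameters in their proofs. ∎

For fixed $\varepsilon$, the simulated instance thus has size polynomial in $m$, $\Delta$, and the number of items.

*Proof of Theorem 1 for one-by-one arrivals.* By the inclusions in Section 2, it suffices to pass from vertex-weighted matching with integral advice to whole-page optimization with fractional advice.

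For $n\ge2$, let $\mathcal A_n$ be the algorithm of Proposition 8 with $\Delta=n$ and $\varepsilon=1/n$. Let it stop allocating if the input ceases to be $n$-bounded. Fix a free ultrafilter on $\mathbb N$, and let $x_o$ be the limit along it of the amounts $x^{(n)}_o\in[0,1]$ chosen by $\mathcal A_n$.

The allocation $x$ is feasible. It is chosen online, because each $x^{(n)}_o$ depends only on the input seen so far. Every instance is $n$-bounded for all large $n$, and $F$ is continuous. Since $(1+1/n)^7\to1$, we obtain $F(x)\ge\Gamma(\mathsf{OPT},\mathsf{ADV}_1,\dots,\mathsf{ADV}_k)$. ∎

### 3.4 Extension to multiple stages

*Proof of Theorem 1 for $K$ stages.* Every step above maps one batch to one batch, except Lemma 7, whose rounds depend on earlier answers. We give these rounds to separate copies of $\mathcal A$.

Before stage $t$, we hold $N^{t-1}$ runs of $\mathcal A$, each of which has seen $t-1$ batches. Copy each run into $N$ children. Child $n$ receives a single batch, consisting of round $n$ for every item of the stage. The proposed bids are now $b_{o,u}/|I^n_{o,u}|$, without the factor $1/N$. The distributions $\pi^n_o$ are computed from the answers of children $1,\dots,n-1$ of the same parent.

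As before, these answers define a feasible allocation of the stage for each parent. By (4), $q^3$ times its load on $u$ is at least the average load that the children add to $u$. We output the average of these allocations over all parents.

At the end, $q^3\operatorname{load}_u(x)$ is at least the average final load of $u$ over the $N^K$ runs. By concavity, $q^3F(x)$ is at least their average value. Each run has seen a $K$-stage instance, and the lifting of Lemma 7 shows that this instance satisfies the first two inequalities of (2). So every run has value at least $\Gamma(\mathsf{OPT},\mathsf{ADV}_1,\dots,\mathsf{ADV}_k)$. This proves Lemma 7 for $K$ stages, and the rest of the argument is unchanged. ∎

*Proof of Corollary 2.* For vertex-weighted fractional matching with integral advice, Theorems 1 and 2 of [LMP26] give $r$-robust algorithms with exactly the stated $K$-stage and online consistencies, over the stated ranges of $r$. Apply Theorem 1. For $K=2$ the curve is $\sqrt{1-r}+\sqrt{1-c}=1$, which is optimal already for vertex-weighted matching [JM22]. ∎

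### 3.5 Extension to indivisible items

**Lemma 9.** *Suppose that no option uses more than a fraction $\zeta\le1$ of any budget. Choose for each item, independently, option $o$ with probability $x_o$. The expected value is at least $(1-\sqrt\zeta)F(x)$.*

*Proof.* Consider one term $\min\{B,Z\}$ of (1), and let $\mu=\mathbb EZ$. Scaling $Z$ down if necessary, assume $\mu\le B$. We have $\operatorname{Var}Z\le\zeta B\mu$, and we need $\mathbb E(Z-B)^+\le\sqrt\zeta\mu$.

If $\mu\ge B/2$, then $\mathbb E(Z-B)^+\le\frac12\mathbb E|Z-\mu|\le\frac12\sqrt{\zeta B\mu}\le\sqrt\zeta\mu$. Otherwise, the inequality $(Z-B)^+\le(Z-\mu)^2/(4(B-\mu))$ gives $\mathbb E(Z-B)^+\le\zeta\mu/2$. ∎

If advertisers cannot keep part of a lot, each discards its one partially kept lot. That lot has the lowest density among those kept, so this costs at most a further factor $1-\zeta$.

## 4 Matching with two advisors

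We now prove Theorem 3. By Theorem 1, it suffices to consider vertex-weighted matching in which both advisors give integral matchings. Write $\sigma_i=\sqrt{1-c_i}$, and let the *level* $X_u\in[0,1]$ be the amount allocated to $u$ so far.

**Algorithm description.** Suppose $\sigma_1+\sigma_2\ge1$. For each advisor $i$, define
$$\Psi_i=\sum_{u\text{ matched by }i}w_u(X_u-c_i)+\sum_{u\text{ not matched by }i}w_u\min\{X_u,\sigma_i^2\}.$$
Initially $\Psi_i=0$, and at all times $\mathsf{ALG}-c_i\mathsf{ADV}_i\ge\Psi_i$.

On each arrival, the algorithm chooses $\xi_1,\xi_2\ge0$ with $\xi_1+\xi_2\le1$ so that neither potential decreases. It sends $\xi_i$ to the vertex suggested by advisor $i$, if there is one, and discards any overflow. The next lemma proves the sufficiency in Theorem 3.

**Lemma 10.** *Such a choice of $\xi$ always exists.*

*Proof.* The changes in $\Psi_1$ and $\Psi_2$ are continuous and concave in $\xi$. By the minimax theorem and continuity, it suffices to find, for any $\lambda_1,\lambda_2>0$ with sum $1$, a choice of $\xi$ that does not decrease $\lambda_1\Psi_1+\lambda_2\Psi_2$. With $j$ denoting the advisor other than $i$, take
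$$\xi_i=\max\{\lambda_ic_i,\ c_i-\sigma_j^2\lambda_j/\lambda_i\}.$$

We first check that $\xi_1+\xi_2\le1$.

- If both maxima are attained by the first term, this is clear.
- If both are attained by the second, the AM–GM inequality bounds the sum by $2-(\sigma_1+\sigma_2)^2\le1$.
- If $\xi_i$ equals its first term and $\xi_j$ its second, the sum is at most $1+\lambda_i(1-\sigma_j^2/\lambda_i-\sigma_i^2/\lambda_j)$. By Cauchy–Schwarz, $\sigma_j^2/\lambda_i+\sigma_i^2/\lambda_j\ge(\sigma_1+\sigma_2)^2\ge1$.

Now process the two suggestions one after the other, which also covers the case that they coincide. Suppose advisor $i$ suggests $u$.

If $j$ has not matched $u$, then $X_u=0$. The weighted potential changes by $w_u$ times
$$\lambda_i(\xi_i-c_i)+\lambda_j\min\{\xi_i,\sigma_j^2\},$$
which is nonnegative by the choice of $\xi_i$.

If $j$ has matched $u$, let $X$ and $X'$ be its old and new levels. The change is $w_u$ times
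$$\lambda_i\big(X'-c_i-\min\{X,\sigma_i^2\}\big)+\lambda_j(X'-X).$$
If $X'=1$, both terms are nonnegative. Otherwise $X'=X+\xi_i$, and the expression is at least $\xi_i-\lambda_ic_i\ge0$. ∎

**Necessity.** As in [JM22], take two offline vertices with positive weights $w_1+w_2=1$. The first online vertex is adjacent to both, and advisor $i$ suggests vertex $i$. Suppose the algorithm sends $\xi_i$ to vertex $i$.

A second online vertex may then be adjacent only to vertex $j\ne i$. In that case advisor $i$ earns $1$, and the algorithm earns at most $1-w_i(1-\xi_i)$. The guarantee thus forces $1-\xi_i\le\sigma_i^2/w_i$ for both $i$. Adding gives $1\le\sigma_1^2/w_1+\sigma_2^2/w_2$. The infimum of the right-hand side over the weights is $(\sigma_1+\sigma_2)^2$. This completes the proof of Theorem 3. ∎

## 5 Matching with many advisors

This section gives the algorithm for Theorem 4. Again it suffices to consider vertex-weighted matching, with integral advised matchings $M_1,\dots,M_k$. Fix $\gamma\in(0,1/100]$ and set
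$$c_0=1-\frac1e,\qquad N=\lceil32\ln k\rceil,\qquad\eta=\frac{\gamma}{704N},\qquad Q=\Big\lceil\frac1{\gamma\eta}\Big\rceil .$$
We have not optimized the constants.

**Algorithm description.** As in Balance [MSVV07, BJN07], the *price* of $u$ is $w_u\phi(X_u)$, where $\phi(z)=1-e^{z-1}$. Each online vertex is processed in $Q$ *steps*. For step $t$, let $\beta_t$ be the highest price of a neighbor at the start of the step, or $0$ if there is no neighbor. For a matching $M$, let $M(t)$ be the partner of the step's online vertex, if it has one.

Steps with $\beta_t=0$ do nothing. In any other step, the algorithm uses a distribution $\lambda$ on the advisors. It sends $\gamma\lambda_j/Q$ to $M_j(t)$ for every $j$ whose suggestion has price at least $(1-\eta)\beta_t$. It sends the rest of the step's $1/Q$ units to a neighbor of price $\beta_t$. Overflow is discarded.

To choose $\lambda$, call $\beta_t/Q$ the *length* of step $t$, and let $T_t$ be the total length up to and including $t$. For each $H\in\{2^i:i\in\mathbb Z\}$, *block $H$* consists of the steps with $T_t\in(H,2H]$. Splitting this interval into $N$ equal parts divides the block into $N$ *epochs*. The epoch of a step is known before the step allocates anything.

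A pair $(j,t)$ with $\beta_t>0$ is *stale* if $M_j(t)$ exists and still has price at least $(1-\eta)\beta_t$ at the end of the epoch of $t$. Let $W^n_j$ be the total length of the steps $t$ in epoch $n$ for which $(j,t)$ is stale. Throughout epoch $n$, the algorithm uses the distribution $\lambda^n$ given by Lemma 5 with $\varepsilon=1$ and
$$g^n_j=\min\{1,\ NW^n_j/(2H)\}.$$
This distribution depends only on earlier epochs. The rule restarts in every block.

**Intuition behind the algorithm.** The usual analysis of Balance has slack on every suggestion that is not stale. By following the advisors slightly, we lower the prices of their suggestions, so the $\lambda$-average advisor has few stale ones. Multiplicative weights extends this to every advisor within $O(\log k)$ epochs.

### 5.1 Robustness analysis

Let $T$ be the total length of all steps. From now on, $X_u$ and $\bar p_u$ denote the final level and price of $u$. We write $u\in M$ if $M$ matches $u$, and set $\bar p_{M(t)}=0$ if $M(t)$ does not exist.

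**Lemma 11.** *We have $\mathsf{ALG}\le eT$. Moreover, every matching $M$ satisfies*
$$(1+2\gamma\eta)\mathsf{ALG}\ge c_0\,w(M)+\frac1Q\sum_t\big(\beta_t-\bar p_{M(t)}\big)+\frac1e\sum_{u\notin M}w_uX_u, \tag{5}$$
*and every summand on the right is nonnegative.*

*Proof.* Let $\Phi(z)=\int_0^z\phi$ and $P=\sum_uw_u\Phi(X_u)$. On $[0,1]$ we have $z/e\le\Phi(z)\le c_0z$. A step increases this potential by at most its length, so $\mathsf{ALG}/e\le P\le T$.

Suppose a step sends $z\le1/Q$ to a vertex at level $X$, and $z'$ of it is retained. Either $z'=z$ or $\phi(X+z')=0$. As $\phi$ is decreasing and $1$-Lipschitz,
$$\Phi(X+z')-\Phi(X)\ge z\,\phi(X+z')\ge z\,\phi(X)-z'/Q .$$
The amounts sent in step $t$, weighted by their prices, sum to at least $(1-\gamma\eta)\beta_t/Q$. Hence $P\ge(1-\gamma\eta)T-\gamma\eta\,\mathsf{ALG}$. Together with $P\le c_0\mathsf{ALG}$, this gives $T\le\mathsf{ALG}$, and so $P\ge T-2\gamma\eta\,\mathsf{ALG}$.

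Finally, $z-\Phi(z)=c_0-\phi(z)\ge z/e$. Therefore
$$\mathsf{ALG}-P\ge\sum_{u\in M}(c_0w_u-\bar p_u)+\frac1e\sum_{u\notin M}w_uX_u .$$
Since $\sum_{u\in M}\bar p_u=\frac1Q\sum_t\bar p_{M(t)}$, inequality (5) follows. Its summands are nonnegative because prices never increase. ∎

Taking $M$ optimal shows that the algorithm is $(1-2\gamma\eta)c_0$-robust. In particular, $\mathsf{OPT}\le2\,\mathsf{ALG}$.

### 5.2 Consistency analysis

**Lemma 12.** *For every advisor $i$, we have $\mathsf{ALG}\ge(1+\eta/25)\,c_0\,\mathsf{ADV}_i$.*

*Proof.* If $T=0$, then $\mathsf{OPT}=0$ and there is nothing to prove. Otherwise consider the block $H$ with $2H<T\le4H$. By Lemma 11,
$$\mathsf{ALG}\le11H,\qquad\mathsf{OPT}\le22H .$$
Each step has length at most $\mathsf{OPT}/Q\le H/N$. So the block has length at least $H-H/N$, and each of its epochs has length at most $2H/N$. In particular, $g^n_j=NW^n_j/(2H)$ in this block.

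Let $y^n_u$ be the amount sent to $u$ in epoch $n$ on behalf of stale pairs. We claim that $y^n_u\le2\eta$ and that none of it overflows. Let $t$ be the first step of the epoch that belongs to a stale pair suggesting $u$. The price of $u$ is at most $\beta_t$ at the start of $t$, and at least $(1-\eta)\beta_t>0$ at the end of the epoch. So $u$ is not saturated, and its value of $\phi$ drops by at most $\eta c_0$ in between. As $|\phi'|\ge1/e$, its level rises by at most $ec_0\eta<2\eta$. This proves the claim.

A stale pair $(j,t)$ suggesting $u$ has $\beta_t\le c_0w_u/(1-\eta)\le w_u$. Since prices never increase, it caused $\gamma\lambda^n_j/Q$ to be sent to $u$. Put $Y=\sum_{u\notin M_i}w_uX_u$. We bound $\sum_ny^n_u$ by $2\eta N$ for $u\in M_i$, and by $X_u$ otherwise. This gives
$$\sum_{n,j}\lambda^n_jW^n_j\le\frac1\gamma\sum_uw_u\sum_ny^n_u\le\frac{2\eta N\cdot22H+Y}{\gamma}=\frac H{16}+\frac Y\gamma .$$
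Lemma 5, multiplied by $2H/N$, now yields
$$\sum_nW^n_i\le2\Big(\frac H{16}+\frac Y\gamma\Big)+\frac{4H\ln k}N\le\frac H4+\frac{2Y}\gamma .$$

Since $N\ge23$, the steps $t$ of the block for which $(i,t)$ is not stale have total length at least $\frac23H-2Y/\gamma$. Each satisfies $\beta_t-\bar p_{M_i(t)}\ge\eta\beta_t$. Applying (5) to $M_i$,
$$(1+2\gamma\eta)\mathsf{ALG}\ge c_0\mathsf{ADV}_i+\frac23\eta H+\Big(\frac1e-\frac{2\eta}\gamma\Big)Y\ge c_0\mathsf{ADV}_i+\frac{2\eta}{33}\mathsf{ALG}.$$
As $2/33-2\gamma\ge1/25$, we get $(1-\eta/25)\mathsf{ALG}\ge c_0\mathsf{ADV}_i$, and the lemma follows. ∎

Since $\eta=\Theta(\gamma/\log k)$, Lemmas 11 and 12 and Theorem 1 prove the algorithmic claims of Theorem 4.

## 6 Upper bound on consistency with many advisors

By Theorem 1, the following bound for bundle allocation also holds for vertex-weighted matching. It therefore completes the proof of Theorem 4.

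**Lemma 13.** *If $k\ge2$ and $c\cdot\max_{j\le k}\mathsf{ADV}_j$ is attainable for bundle allocation, then $c\le1-1/e+20/\log_2k$.*

### 6.1 Description of the adversary

The bound is trivial for $k<2^{10}$. Otherwise let $n=2^d$ be the largest power of two with $2^{5n}\le k$, so that $n>(\log_2k)/10$. The advisors are the binary strings of length $4n+d$, with duplicates if needed. The adversary draws one such string $\theta$ uniformly at random.

There is one advertiser of budget $1$ for each sequence of $n$ *guesses* from $\{0,1\}^d$. An advertiser places its first guess at time $0$. A guess placed at time $t$ is *correct* if it equals $\theta_{t+1}\cdots\theta_{t+d}$, and the advertiser then stops guessing. Otherwise, if the first mismatch is at position $t+j$ of $\theta$, the advertiser places its next guess, if any remains, at time $t+j$.

Item $t$, for $t=0,\dots,4n$, has one option for each $o\in\{0,1\}^d$. This option bids $1$ for every advertiser that places guess $o$ at time $t$. A final item has a single option, which bids $1$ for every advertiser that placed no correct guess by time $4n$. All other bids are $0$.

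Advisor $a$ chooses option $a_{t+1}\cdots a_{t+d}$ for item $t$, and the only option for the final item. Thus advisor $\theta$ fills every budget. The input up to item $t$, including the advice, depends only on $\theta_1,\dots,\theta_t$.

A guess succeeds with probability $1/n$, yet testing it reveals fewer than two bits of $\theta$ on average. This is why $2^{O(n)}$ advisors suffice for $n$ guesses.

### 6.2 Proof of Lemma 13

An algorithm induces a *strategy*, which maps each prefix $\theta_1\cdots\theta_t$ to an allocation of item $t$. We may assume that it takes the final item in full. Its expected value is concave in the strategy.

View the options at a prefix as its descendants $d$ levels below in the complete binary tree of depth $4n+d$. The automorphisms of this tree then act on strategies, and they preserve the expected value. Indeed, a uniformly random advertiser makes independent uniform guesses. An automorphism maps a uniform $\theta$ to a uniform $\theta$, maps uniform guesses to uniform guesses, and preserves the position of the first mismatch.

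By concavity, averaging a strategy over all automorphisms does not decrease its expected value. The stabilizer of a prefix acts transitively on its options, so the averaged strategy treats them equally. It therefore suffices to bound the strategy that gives $1/n$ to every option of items $0,\dots,4n$.

Fix an advertiser. Its successive bit comparisons are independent fair coin flips, which we extend to an infinite sequence. Let $J$ be the index of its first correct guess when there is no limit on time or guesses. Then $J$ is geometric with parameter $1/n$.

Suppose the first $4n$ flips contain at least $n$ mismatches. Then the first $\min\{J,n\}$ guesses are all placed by time $4n$, and the advertiser contributes $\min\{1,J/n\}$. By Hoeffding's inequality, this event fails with probability at most $e^{-n/2}$. Hence
$$c\le\mathbb E\min\{1,J/n\}+e^{-n/2}=1-\Big(1-\frac1n\Big)^n+e^{-n/2}\le1-\frac1e+\frac2n .$$
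Since $n>(\log_2k)/10$, the lemma follows. ∎

## 7 Conclusion and Open Problems

We showed that five standard fractional allocation problems have the same attainable guarantees, with or without advice and batching. We also determined the exact tradeoff between two advisors, and the order of the benefit available from $k$ advisors.

Our results do not determine the common robustness-consistency curve for a single advisor. They show that it can be pinned down using only algorithms for vertex-weighted matching with integral advice, and hard instances with arbitrary bundles. The equivalence cannot include unweighted matching, where $(r,c)=(1/2,1)$ is attainable with integral advice [CJS25]; with weights it is not [JM22].

Two further questions remain. Does the equivalence extend to polymatroid constraints, or to all concave objectives with diminishing returns [Pat25]? And what is the leading constant in Theorem 4?
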